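# The L2-1σ method on arbitrary time meshes: stability and second-order convergence without step-ratio conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quan and Wu proved global-in-time $H^1$-stability and sharp convergence of the L2-1σ method for subdiffusion when all step ratios are at least $0.475329$. We prove stability and sharp convergence on every time mesh. Their stability proof rests on the positivity of a bilinear form, which Liao, Zhu and Sun extended to ratios above a threshold between $0.3865$ and $0.4037$. We prove this positivity for ratios at least $\min\{1/9,\frac25\sqrt{\alpha(1-\alpha)}\}$. We also show that positivity fails on some meshes for every $\alpha$, and that the order $\sqrt\alpha$ is optimal as $\alpha\to0$.

## 1. Introduction and results

Fix $\alpha\in(0,1)$ and put $\theta=\alpha/2$, $\sigma=1-\theta$, $\omega(t)=t^{-\alpha}/\Gamma(1-\alpha)$. Let $A$ be a self-adjoint positive definite operator on a real Hilbert space $H$, and write $\|v\|_r=\|A^{r/2}v\|$. The model case is the Dirichlet operator $A=-\Delta$ on $L^2(\Omega)$, where $\|v\|_1=\|\nabla v\|$. We consider
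$$\partial_t^\alpha u+Au=f,\qquad u(0)=u^0,\qquad \partial_t^\alpha u=\omega*u'. \tag{1.1}$$

For a mesh $0=t_0<t_1<\cdots$ and a sequence $y$, set
$$\tau_k=t_k-t_{k-1},\quad \rho_k=\frac{\tau_k}{\tau_{k-1}},\quad t_k^*=t_{k-1}+\sigma\tau_k,\quad \delta_ky=y^k-y^{k-1},\quad \bar y^k=\sigma y^k+\theta y^{k-1}.$$
On $[t_{j-1},t_j]$, let $\Pi y$ be the quadratic interpolating $y$ at $t_{j-1},t_j,t_{j+1}$. Alikhanov's L2-1σ operator [1] is
$$L_ky=\int_0^{t_{k-1}}\omega(t_k^*-s)(\Pi y)'(s)\,ds+\frac{\delta_ky}{\tau_k}\int_0^{\sigma\tau_k}\omega(s)\,ds=\sum_{j=1}^kM_{kj}\,\delta_jy,$$
and the scheme is
$$L_ku+A\bar u^k=f^k:=f(t_k^*),\qquad k\ge1. \tag{1.2}$$

### Previous results

The best results known to me on general meshes are the following.

* Liao, McLean and Zhang [2] proved stability and sharp convergence for $\rho_k\ge4/7$. This condition is still assumed in recent work, for example [5].
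* Quan and Wu [3] proved that $\mathcal B_n(y)=\sum_{k\le n}\langle L_ky,\delta_ky\rangle$ is nonnegative when $\rho_k\ge0.475329$. Ratios down to $0.356341$ are allowed under a further condition coupling consecutive ratios. They deduced
$$\|\nabla u^n\|\le\|\nabla u^0\|+2C_\Omega C_f,\qquad C_f=2\|f\|_{L^\infty(L^2)}+\|f\|_{BV(L^2)},$$
where $C_\Omega$ is the Poincaré constant. They also proved sharp $L^2$ convergence for $\rho_k\ge0.475329$.
* Liao, Zhu and Sun [4] obtained a discrete gradient structure, and hence positivity of $\mathcal B_n$, for $\rho_k\ge r_\star(\alpha)$, where $0.3865<r_\star(\alpha)<0.4037$.

### New results

**Theorem 1 (stability on every mesh).** For every mesh, every $n\ge1$ and every $r\in\mathbb R$,
$$\|u^n-A^{-1}f^n\|_r\le\|u^0-A^{-1}f^1\|_r+\sum_{k=2}^n\|f^k-f^{k-1}\|_{r-2}.$$
In particular, in the model case $\|\nabla u^n\|\le\|\nabla u^0\|+C_\Omega C_f$ for all $n$.

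**Theorem 2 (convergence on every mesh).** Let $u\in C([0,T];D(A^{1/2}))$ solve (1.1). Suppose that on $(0,T]$ it is $C^3$ in $H$ and $C^2$ in $D(A^{1/2})$. Let the mesh be arbitrary, with $t_n\le T$. The constant $C_\alpha$ below depends only on $\alpha$.

(a) Suppose that
$$\|u^{(l)}(t)\|\le Rt^{\alpha-l}\ \ (l=1,2,3),\qquad \|u^{(l)}(t)\|_1\le Rt^{\alpha/2-l}\ \ (l=1,2),$$
and that the supremum and the total variation of $\partial_t^\alpha u:(0,T]\to H$ are at most $R$. Then
$$\|u(t_n)-u^n\|\le C_\alpha R\,\max_{k\le n}\big(t_k^{\alpha/2}-t_{k-1}^{\alpha/2}\big)^2 .$$

(b) If $\|u'''\|$ and $\|u''\|_1$ are bounded and $\tau=\max_{k\le n}\tau_k$, then
$$\|u(t_n)-u^n\|\le C_\alpha\big(t_n^\alpha\tau^{3-\alpha}\sup\|u'''\|+t_n^{\alpha/2}\tau^2\sup\|u''\|_1\big).$$

On the graded mesh $t_k=T(k/N)^\gamma$, part (a) gives the sharp rate $N^{-\min\{\gamma\alpha,2\}}$. The same bound holds after inserting any number of additional nodes anywhere.

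On bounded intervals, the derivative bounds in (a) follow from those assumed in [3]. The bounded variation of $\partial_t^\alpha u$ is an additional hypothesis. It holds, for example, if $f\in BV(0,T;H)$ and $\|Au'(t)\|\le Ct^{\alpha-1}$.

**Theorem 3 (positivity).**

(a) If $\rho_k\ge\min\{\frac19,\frac25\sqrt{\alpha(1-\alpha)}\}$ for $2\le k\le n$, then
$$\mathcal B_n(y)\ge\frac{\sigma^{1-\alpha}}{100\,\Gamma(2-\alpha)}\sum_{k=1}^n\tau_k^{-\alpha}\|\delta_ky\|^2 .$$

(b) For every $\alpha$ there is a mesh on which $\mathcal B_3$ takes negative values.

(c) There is an absolute constant $\varepsilon>0$ such that, for all sufficiently small $\alpha$, some $\mathcal B_n$ takes negative values on a mesh with all $\rho_k\ge\varepsilon\sqrt\alpha$.

The constant $1/9$ is not claimed to be optimal. By (b), Theorem 1 cannot be obtained from positivity of $\mathcal B_n$. We use instead that the columns of $(M_{kj})$ are monotone on every mesh, although its rows need not be. Below the diagonal this was observed in [3]. Column monotonicity of variable-step kernels is also studied by Feng and Li [6].

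## 2. The coefficients

Let $F_\rho(x)=x(x+\rho)/(1+\rho)$, a distribution function on $[0,1]$. Newton's interpolation formula gives
$$\Pi y(t_j-x\tau_j)=y^j-F_{\rho_{j+1}}(x)\,\delta_jy-\frac{x(1-x)}{\rho_{j+1}(1+\rho_{j+1})}\,\delta_{j+1}y. \tag{2.1}$$
Integrating the contribution of the last term by parts, we obtain $M_{kj}=a_{kj}+c_{kj}$. Here
$$a_{jj}=\frac1{\tau_j}\int_0^{\sigma\tau_j}\omega,\qquad a_{kj}=\int_0^1\omega(t_k^*-t_j+x\tau_j)\,dF_{\rho_{j+1}}(x)\quad(k>j), \tag{2.2}$$
and $c_{kj}=c_j(t_k^*)$ for $k\ge j$, where $c_1=0$ and, for $j\ge2$ and $t\ge t_{j-1}$,
$$c_j(t)=\frac{\tau_{j-1}}{\rho_j(1+\rho_j)}\int_0^1x(1-x)\,|\omega'|(t-t_{j-1}+x\tau_{j-1})\,dx. \tag{2.3}$$
Explicitly,
$$a_{jj}=\frac{\sigma^{1-\alpha}\omega(\tau_j)}{1-\alpha},\qquad c_j(t)=\frac{\omega(\tau_{j-1})}{\rho_j(1+\rho_j)}J\Big(\frac{t-t_{j-1}}{\tau_{j-1}}\Big),\qquad J(z)=\alpha\int_0^1\frac{x(1-x)}{(z+x)^{1+\alpha}}\,dx. \tag{2.4}$$
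The function $J$ is positive and decreasing, with
$$J(0)=\frac{\alpha}{(1-\alpha)(2-\alpha)},\qquad\int_0^\infty J=\frac1{(2-\alpha)(3-\alpha)}.$$

**Lemma 4.** On every mesh,
$$a_{j+1,j}\le\sigma^{-1}\omega(t_{j+1}^*-t_{j-1})<a_{jj}.$$
Consequently $a_{kj}$, $c_{kj}$ and $M_{kj}$ are nonnegative and nonincreasing in $k\ge j$.

*Proof.* Let $\rho=\rho_{j+1}$ and $\xi=(x+\sigma\rho)/(1+\sigma\rho)$. Since $\sigma\ge\frac12$ and $x\le1$,
$$F_\rho(x)=\frac{(x+\rho/2)^2-\rho^2/4}{(1+\rho/2)^2-\rho^2/4}\le\Big(\frac{x+\rho/2}{1+\rho/2}\Big)^2\le\xi^2 .$$
Therefore
$$\frac{a_{j+1,j}}{\omega(t_{j+1}^*-t_{j-1})}=\int_0^1\xi^{-\alpha}\,dF_\rho\le\int_0^1F_\rho^{-\theta}\,dF_\rho=\frac1\sigma .$$
Moreover $\omega(\tau_j)/\sigma<a_{jj}$, because $\sigma^{2-\alpha}>\sigma^2>1-\alpha$. The remaining monotonicity follows from (2.2) and (2.3), since $\omega$ and $|\omega'|$ decrease. ∎

## 3. Stability

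**Lemma 5.** Let $(m_{kj})_{k\ge j}$ be nonnegative and nonincreasing in $k$, and let $\mu>0$. Suppose that real sequences $y,g$ satisfy $y^0=0$ and
$$\sum_{j\le k}m_{kj}\,\delta_jy+\mu\bar y^k=g_k\qquad(k\ge1).$$
Put $z_j=|\delta_jy|$, $z_0=g_0=0$, and $E_k=\sum_{j\le k}m_{kj}z_j+\sigma\mu z_k$. Then
$$(m_{kk}+\sigma\mu)z_k\le|g_k-g_{k-1}|+\sum_{j<k}(m_{k-1,j}-m_{kj})z_j+\theta\mu z_{k-1}, \tag{3.1}$$
$$E_k+(1-\alpha)\mu\sum_{j<k}z_j\le\sum_{j\le k}|g_j-g_{j-1}|,\qquad|\mu y^k-g_k|\le E_k. \tag{3.2}$$

*Proof.* Subtracting equation $k-1$ from equation $k$ and taking absolute values gives (3.1). Since $\sigma-\theta=1-\alpha$, it can be rewritten as
$$E_k\le E_{k-1}-(1-\alpha)\mu z_{k-1}+|g_k-g_{k-1}|,\qquad E_0=0.$$
Summation gives the first part of (3.2). The second follows from $\theta<\sigma$ and
$$\mu y^k-g_k=\theta\mu\,\delta_ky-\sum_{j\le k}m_{kj}\delta_jy.\qquad ∎$$

**Proof of Theorem 1.** First let $A=\lambda>0$ be a scalar. By Lemma 4, we may apply Lemma 5 with $m_{kj}=M_{kj}$, $\mu=\lambda$, $y^k=u^k-u^0$ and $g_k=f^k-\lambda u^0$. By linearity,
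$$\lambda u^n-f^n=\lambda y^n-g_n=\sum_{k=1}^nS_k(\lambda)(g_k-g_{k-1})$$
with rational functions $S_k$ independent of the data. Since (3.2) holds for every $g$, we have $|S_k(\lambda)|\le1$ for all $\lambda>0$.

For general $A$, the spectral theorem gives
$$u^n-A^{-1}f^n=S_1(A)(A^{-1}f^1-u^0)+\sum_{k=2}^nS_k(A)A^{-1}(f^k-f^{k-1}),$$
and each $S_k(A)$ is a contraction for $\|\cdot\|_r$. This proves the inequality. For the last assertion take $r=1$ and use $\|v\|_{-1}\le C_\Omega\|v\|$. ∎

## 4. Positivity

### Proof of Theorem 3(a)

We apply a summation identity of the kind used in [4] to the coefficients $a_{kj}$ only. The terms containing $c_{kj}$ are then handled by completing squares.

Write $\delta_j=\delta_jy$ and $X_{kj}=y^k-y^{j-1}$. For $j\le k<n$ put $\hat a_{kj}=a_{kj}-a_{k+1,j}$, and put $\hat a_{nj}=a_{nj}$. Define $\hat c_{kj}$ in the same way. These numbers are nonnegative by Lemma 4, and summation by parts gives
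$$\mathcal B_n=\sum_{j\le k\le n}(\hat a_{kj}+\hat c_{kj})\langle\delta_j,X_{kj}\rangle.$$
Set $w_{kj}=\hat a_{kj}-\hat a_{k,j-1}$, with $\hat a_{k0}=0$. From $2\langle\delta_j,X_{kj}\rangle=\|\delta_j\|^2+\|X_{kj}\|^2-\|X_{k,j+1}\|^2$ we get
$$2\mathcal B_n=\sum_{j\le n}a_{jj}\|\delta_j\|^2+\sum_{j\le k\le n}\Big(w_{kj}\|X_{kj}\|^2+2\hat c_{kj}\langle\delta_j,X_{kj}\rangle\Big). \tag{4.1}$$

The terms with $j=1$ are nonnegative, so let $j\ge2$. Put $G_k(s)=\omega(t_k^*-s)-\omega(t_{k+1}^*-s)$ for $k<n$, and $G_n(s)=\omega(t_n^*-s)$. Each $G_k$ is increasing and convex for $s<t_k^*$. For $j<k$, the number $\hat a_{kj}$ is a weighted average of $G_k$ over $[t_{j-1},t_j]$.

*Terms with $k=j$.* We have $\hat a_{j,j-1}\le G_j(t_{j-1})$. For $j<n$, Lemma 4 gives
$$w_{jj}\ge\big[a_{jj}-\omega(\sigma\tau_j)\big]-\big[a_{j+1,j}-\omega(t_{j+1}^*-t_{j-1})\big]\ge\frac{\theta\,\omega(\sigma\tau_j)}{1-\alpha}-\frac{\theta\,\omega(\tau_j)}{\sigma}\ge0 .$$
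For $j=n$ the second bracket is absent. Since $X_{jj}=\delta_j$, these terms of (4.1) are nonnegative.

*Terms with $k>j$.* Let $\rho=\rho_j$ and $V(x)=G_k'(t_{j-1}-x\tau_{j-1})$, a positive decreasing function. As in [3], the identity $\int_0^1(1-x)(1-3x)\,dx=0$ implies $\int_0^1(1-x)V\ge3\int_0^1x(1-x)V$. Since $1-F_\rho(x)=(1-x)(1+\rho+x)/(1+\rho)$,
$$\begin{aligned}w_{kj}&\ge G_k(t_{j-1})-\hat a_{k,j-1}=\tau_{j-1}\int_0^1(1-F_\rho)V\,dx\\&\ge\frac{4+3\rho}{1+\rho}\,\tau_{j-1}\int_0^1x(1-x)V\,dx=\rho(4+3\rho)\,\hat c_{kj}.\end{aligned}$$
By completing the square, the $(k,j)$ term of (4.1) is at least $-\hat c_{kj}\|\delta_j\|^2/(\rho(4+3\rho))$.

Since $\sum_{k>j}\hat c_{kj}\le c_j(t_j)$, formula (2.4) now gives
$$2\mathcal B_n\ge a_{11}\|\delta_1\|^2+\sum_{j=2}^n\big(1-\Psi(\rho_j)\big)a_{jj}\|\delta_j\|^2,\qquad\Psi(\rho)=\frac{(1-\alpha)\sigma^{\alpha-1}\rho^\alpha J(\rho)}{\rho^2(1+\rho)(4+3\rho)}.$$
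The function $\Psi$ is decreasing, so it suffices to show $\Psi\le0.98$ at both thresholds. Bernoulli's inequality gives
$$\sigma^{\alpha-1}=(1+\theta/\sigma)^{1-\alpha}\le1+\frac{\alpha(1-\alpha)}{2-\alpha}\le\min\{5/4,\ e^{\alpha/2}\}.$$

Since $\rho^\alpha J(\rho)\le\alpha/2$, we have $\Psi(\rho)\le5\alpha(1-\alpha)/(32\rho^2)$. At $\rho=\frac25\sqrt{\alpha(1-\alpha)}$ this bound equals $125/128<0.98$.

At $\rho=1/9$, Hölder's inequality gives $\rho^\alpha J(\rho)\le\alpha I_0^{1-\alpha}I_1^\alpha$, where
$$I_0=\int_0^1\frac{x(1-x)}{x+\rho}dx=\frac{11}{18}-\frac{10}{81}\log10=0.32684\ldots,$$
$$I_1=\rho\int_0^1\frac{x(1-x)}{(x+\rho)^2}dx=\frac{11}{81}\log10-\frac29=0.09047\ldots.$$
Here $I_1/I_0<e^{-1.28}$ and $\rho^2(1+\rho)(4+3\rho)=130/2187$. Writing $\alpha=\frac12-x$, we obtain
$$\Psi(1/9)\le5.5\,\alpha(1-\alpha)e^{-0.78\alpha}\le\tfrac{5.5}4e^{-0.39+0.78x-4x^2}\le\tfrac{5.5}4e^{-0.35}<0.97 .\qquad ∎$$

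### Proof of Theorem 3(b)

Take $\tau_1=\tau_3=1$ and $\tau_2=\rho\to0$. By (2.4),
$$M_{22}=O(1/\rho),\qquad M_{33}=O(1),\qquad M_{32}\ge\frac{\omega(1)J(2)}{2\rho}.$$
Thus $M_{32}^2>4M_{22}M_{33}$ for small $\rho$, and $\mathcal B_3$ is indefinite on the subspace $\delta_1=0$. ∎

### Proof of Theorem 3(c)

Multiply all coefficients by $\Gamma(1-\alpha)$. In this proof $c$, $C$ and the $O$-constants are absolute. Fix $\varepsilon\in(0,1)$, put $\rho=\varepsilon\sqrt\alpha$, and take $\alpha\le\min\{\varepsilon^2,1/4\}$ so small that $\rho^{-2\alpha}\le2$. Use the mesh
$$\tau_1=1,\qquad\tau_2=\rho,\qquad\tau_k=\rho^2\quad(k\ge3).$$
Let $m=\lceil\rho^{-2}\rceil$, $n=2m+3$ and $v>0$. Choose the scalar increments $\delta_1=\delta_3=0$, $\delta_2=1$, and
$$\delta_k=-v/m\quad(4\le k\le m+3),\qquad\delta_k=v/m\quad(m+4\le k\le n).$$

There are three contributions to $\mathcal B_n$.

1. The diagonal term satisfies $M_{22}\le C(\rho^{-\alpha}+\alpha/\rho)\le C$.

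2. For $k\ge j\ge4$, formulas (2.2)–(2.4) give $M_{kj}=1+O\big(\alpha+\alpha|\log((k-j+1)\rho^2)|\big)$. Since $\sum_{k\ge4}\delta_k=0$ and the logarithm is integrable,
$$\sum_{k\ge j\ge4}M_{kj}\delta_j\delta_k\le v^2/m+C\alpha v^2\le C\alpha v^2 .$$

3. We have $-J'\ge c\alpha$ on $(0,5]$. Hence $M_{k2}-M_{k+m,2}\ge c_{k2}-c_{k+m,2}\ge c\alpha/\rho$ for $4\le k\le m+3$, and $\sum_{k\ge4}M_{k2}\delta_k\le-c\alpha v/\rho$.

Altogether $\mathcal B_n\le C-c\alpha v/\rho+C\alpha v^2$. The choice $v=c/(2C\rho)$ gives $\mathcal B_n\le C-c^2/(4C\varepsilon^2)$, which is negative for small $\varepsilon$. ∎

## 5. Convergence

On a rough mesh the total variation of the truncation error is too large for Theorem 1 to give second order. We therefore prove a stability estimate that involves only the variation over short windows.

In this section the constants in $\lesssim$ and $\asymp$ depend only on $\alpha$. Those in $\lesssim_B$ may also depend on a parameter $B$. In Lemma 6 and in the proof of Proposition 7, they are independent of the parameter $K$ introduced next.

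### 5.1 Windows and consistency

Let $p\in\{\theta,1\}$ and $K\ge1$. After a rescaling made in §5.3, the mesh will satisfy
$$t_k^p-t_{k-1}^p\le1/K. \tag{5.1}$$
Fix $n$ and continue the mesh beyond $t_n$ with equality in (5.1). Define
$$s_i=i^{1/p},\qquad W_i=(s_{i-1},s_i],\qquad\ell(t)=(1+t)^{1-p}.$$
We call the $W_i$ *windows*. A positive function is *slowly varying* if it changes by a factor $\lesssim1$ over any three consecutive windows. Both $1+t$ and $\ell$ are slowly varying. Moreover $|W_i|\asymp\ell(s_i)$ and $\tau_k\lesssim\ell(t_k)/K$.

For a sequence $g=(g_k)_{k\le n}$ put
$$|g|_i=\max_{t_k^*\in W_i}\|g_k\|+\sum_{t_{k-1}^*,\,t_k^*\in W_i}\|g_k-g_{k-1}\|,$$
where an empty maximum is zero. Let $S$ be the right endpoint of the window containing $t_n$. For $\beta\in\{\alpha,\theta\}$ define the norm
$$N_\beta(g)=\sum_{s_i\le S}q_i|g|_i,\qquad q_i=\int_{W_i}(S-t)^{\beta-1}dt.$$

For a function $w$, identified with its nodal values when needed, the truncation errors are
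$$(\mathcal Rw)_k=L_kw-\partial_t^\alpha w(t_k^*),\qquad(\mathcal Qw)_k=\bar w^k-w(t_k^*).$$

**Lemma 6.** Let $G$ be slowly varying. If $\|w''\|\le G$ on $[0,t_n]$, then
$$|\mathcal Qw|_i\lesssim K^{-1}\ell(s_i)^2G(s_i).$$
If $\|w'''\|\le G$ on $[0,t_n]$, then
$$|\mathcal Rw|_i\lesssim K^{-1}\int_0^{s_i}\frac{\ell(t)^3G(t)}{(s_i-t+\ell(s_i))^{1+\alpha}}\,dt .$$

*Proof.* The first bound follows by summing $\|(\mathcal Qw)_k\|\lesssim\tau_k^2G(s_i)$ over the window.

For the second, note that the choice $\sigma=1-\alpha/2$ gives
$$\int_{t_{k-1}}^{t_k^*}\omega(t_k^*-s)(2s-t_{k-1}-t_k)\,ds=0.$$
Hence the linear piece in the definition of $L_k$ may be replaced by any quadratic with the same values at $t_{k-1}$ and $t_k$. Let $\eta_j$ equal $\Pi w-w$ on $[t_{j-1},t_j]$ and zero elsewhere. For $j=n$, use $t_n^*$ as the third interpolation node. Then
$$(\mathcal Rw)_k=\sum_{j\le n}(\omega*\eta_j')(t_k^*).$$

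On its interval, $\eta_j$ vanishes at both endpoints and satisfies $\|\eta_j''\|\lesssim K^{-1}(\ell G)(t_j)$. Thus $\|\eta_j\|\lesssim K^{-1}(\ell^3G)(t_j)$. The total variation of $\eta_j'$, including its two jumps, is $\lesssim\tau_jK^{-1}(\ell G)(t_j)$.

Suppose $[t_{j-1},t_j]$ meets $W_{i-1}\cup W_i$. The function $\omega*\eta_j'$ is the convolution of the measure $d\eta_j'$ with the monotone function $t_+^{1-\alpha}/\Gamma(2-\alpha)$. Its supremum and its variation on $W_i$ are therefore $\lesssim\tau_jK^{-1}\ell(s_i)^{2-\alpha}G(s_i)$. The sum over these $j$ is $\lesssim K^{-1}\ell(s_i)^{3-\alpha}G(s_i)$, which is comparable to the part of the claimed bound coming from $W_i$.

For earlier intervals write $\omega*\eta_j'=\omega'*\eta_j$. The supremum and the variation of this function on $W_i$ are
$$\lesssim\int\|\eta_j(t)\|\,(s_i-t+\ell(s_i))^{-1-\alpha}dt.$$
Later intervals contribute nothing. Summing over $j$ proves the lemma. ∎

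### 5.2 A localized stability estimate

**Proposition 7.** There is $K=K(\alpha)$ with the following property. Suppose (5.1) holds, $e^0=0$, and $L_ke+A\bar e^k=g_k$ for $k\le n$. Then
$$\|e^n\|\lesssim N_\alpha(g),\qquad\|e^n\|_1\lesssim N_\theta(g).$$

For a source supported in one window we construct an approximate solution. It is the sum of a discrete solution with short memory and a smooth solution of the continuous equation. Comparison with the continuous problem at large scales is in the spirit of Avellaneda and Lin [7].

*Proof.* Let $r\in\{0,1\}$ and $\beta=\alpha-r\theta$. First let $A=\lambda>0$ be a scalar. The linear functional $P(g)=\lambda^{r/2}e^n$ on $\mathbb R^n$ has a finite norm $\|P\|$ with respect to $N_\beta$. We shall prove that
$$|P(g)|\le\big(C_\alpha+\tfrac12\|P\|\big)q_i \tag{5.2}$$
whenever $g_k=0$ for $t_k^*\notin W_i$ and $|g|_i=1$. Summing over windows then gives $\|P\|\le2C_\alpha$.

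Fix such a $g$ and extend it by zero for $k>n$. Its total variation is at most $2$. Put
$$b=s_{i-1},\qquad h=\ell(b),\qquad D(t)=1+|t-b|/h,\qquad d=S-b.$$
Since $h\le1+b$ and $p\ge\theta$,
$$\ell(t)\le hD(t)^{1-\theta}\qquad(t\ge0). \tag{5.3}$$
As $hD$ is 1-Lipschitz, it follows that $D$ is slowly varying. Also
$$d\asymp hD(t_n),\qquad q_i\gtrsim hd^{\beta-1}\asymp h^\beta D(t_n)^{\beta-1}. \tag{5.4}$$

We will choose first a large $B=B(\alpha)$, and then $K$. By (5.3) we may require $K$ to be so large, in terms of $\alpha$ and $B$, that every step meeting $[0,b+2Bh]$ has length at most $h/10$.

**Step 1: splitting the kernel.** Fix a smooth, convex, nonincreasing function $\nu_1$ on $(0,\infty)$ such that $0\le\nu_1\le|\omega'|$, $\nu_1=|\omega'|$ on $(0,1]$, and $\nu_1=0$ on some $[C_0,\infty)$. To construct it, cut off the second derivative of $|\omega'|$ smoothly beyond $t=1$. The resulting function is eventually linear and decreasing. Then compose it with a sufficiently fine convex smoothing of $x\mapsto x_+$ at $x=0$.

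Put
$$\nu(t)=h^{-1-\alpha}\nu_1(t/h),\quad\tilde\omega(t)=\int_t^\infty\nu,\quad\kappa=|\omega'|-\nu,\quad\Lambda=\int_0^\infty\kappa\asymp h^{-\alpha},\quad\mu=\lambda+\Lambda.$$
The function $\kappa$ is smooth, vanishes for $t\le h$, and satisfies $|\kappa^{(l)}(t)|\lesssim t^{-1-\alpha-l}$ for $l\le3$.

Define $\tilde L_k$, $\tilde M_{kj}$, $\tilde a_{kj}$ and $\tilde c_j$ by replacing $\omega$ with $\tilde\omega$. Formulas (2.2) and (2.3) remain valid. In particular $\tilde c_j$ is convex and nonincreasing, and $0\le\tilde c_j\le c_j$.

Since $\tilde\omega=\omega-\Lambda$ on $(0,h]$, within $[0,b+2Bh]$ we have $\tilde c_{jj}=c_{jj}$ and $\tilde a_{jj}-\tilde a_{j+1,j}=a_{jj}-a_{j+1,j}$. By Lemma 4, $\tilde M$ has nonnegative nonincreasing columns there.

Finally, $\omega(t)=\tilde\omega(t)+\Lambda-\int_0^t\kappa$. For a sequence with $y^0=0$ this gives
$$L_ky+\lambda\bar y^k=\tilde L_ky+\mu\bar y^k-(\kappa*\Pi y)(t_k^*), \tag{5.5}$$
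provided that $\tau_k\le h$ or that $\Pi y=0$ on $[t_{k-1},t_k]$.

**Step 2: the short-memory problem.** In this step all indices are restricted to $t_k\le b+Bh$. Solve
$$\tilde L_ky+\mu\bar y^k=g_k,\qquad y^0=0.$$
In the notation of Lemma 5,
$$E_k\le2,\qquad h^{-\alpha}\sum_jz_j\lesssim\mu\sum_jz_j\lesssim1. \tag{5.6}$$
We claim that, with a constant independent of $B$,
$$\sum_k\tau_kE_k\lesssim h. \tag{5.7}$$

Set $\gamma_1=0$ and
$$\gamma_j=\int_{t_{j-1}}^\infty c_j(t)\,dt=\frac{\tau_{j-1}\omega(\tau_{j-1})}{(2-\alpha)(3-\alpha)\rho_j(1+\rho_j)}.$$
Every nonincreasing function $\phi$ satisfies $\sigma\tau_k\phi(t_k^*)\le\int_{t_{k-1}}^{t_k^*}\phi$. Since $\tilde a_{kj}\le\tilde\omega(t_k^*-t_j)$ for $k>j$, it follows that
$$\sum_{k\ge j}\tau_k\tilde a_{kj}\lesssim\int_0^\infty\tilde\omega\lesssim h^{1-\alpha},\qquad\sum_{k\ge j}\tau_k\tilde c_{kj}\le\gamma_j/\sigma. \tag{5.8}$$
By (5.6), the claim reduces to $\sum_j\gamma_jz_j\lesssim h$.

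As $\rho\to0$,
$$(2-\alpha)(3-\alpha)J(\sigma\rho)\to\frac{\alpha(3-\alpha)}{1-\alpha}>\frac{2\alpha}{\sigma^2}.$$
Hence there is $\rho_0=\rho_0(\alpha)\in(0,\alpha/4]$ such that
$$\tau_{k-1}c_{kk}\ge\frac{2\alpha}{\sigma^2}\gamma_k\qquad\text{for }k\in\mathcal D:=\{k\ge2:\rho_k\le\rho_0\}. \tag{5.9}$$
For $j\notin\mathcal D$ we have $\gamma_j\lesssim h^{1-\alpha}$, so these indices contribute $\lesssim h$. It remains to bound $U=\sum_{j\in\mathcal D}\gamma_jz_j$.

For $k\in\mathcal D$ we have $t_k^*-t_{k-1}^*=\theta\tau_{k-1}+\sigma\tau_k\le\frac{3\alpha}4\tau_{k-1}$. For $j<k$, convexity of $\tilde c_j$ gives
$$\tau_{k-1}(\tilde c_{k-1,j}-\tilde c_{kj})\le\frac{3\alpha}4\tau_{k-1}^2|\tilde c_j'(t_{k-1}^*)|\le\frac{3\alpha}{2\sigma^2}\int_{t_{k-2}}^{t_{k-1}^*}(t-t_{j-1})|\tilde c_j'(t)|\,dt.$$
These intervals of integration are disjoint, and
$$\int_{t_{j-1}}^\infty(t-t_{j-1})|\tilde c_j'(t)|\,dt=\int_{t_{j-1}}^\infty\tilde c_j\le\gamma_j.$$
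Using (5.8) for the coefficients $\tilde a_{kj}$, we obtain
$$\sum_{k\in\mathcal D,\ k>j}\tau_{k-1}(\tilde M_{k-1,j}-\tilde M_{kj})\le Ch^{1-\alpha}+\frac{3\alpha}{2\sigma^2}\gamma_j .$$

Now multiply (3.1) by $\tau_{k-1}$ and sum over $k\in\mathcal D$. By (5.6) and (5.9),
$$\frac{2\alpha}{\sigma^2}U\le Ch+\frac{3\alpha}{2\sigma^2}U .$$
Thus $U\lesssim h$, which proves (5.7).

**Step 3: cutting off.** By (5.7) there is an index $m$ with $t_m\in[b+Bh/2,\,b+Bh]$ and $E_m\lesssim1/B$. For large $B$ we have $g_k=0$ for $k\ge m$. Then (3.2) gives $\mu|y^m|\lesssim1/B$.

Let $m'$ be the first index with $t_{m'}\ge t_m+h$. Redefine $y^k$ for $k>m$ so that it is linear in $t_k$ from $y^m$ to $y^{m'}=0$, and zero afterwards. The slope $v$ of this ramp satisfies $h^{1-\alpha}|v|\lesssim1/B$.

The residual
$$g_k'=g_k-\tilde L_ky-\mu\bar y^k$$
vanishes unless $t_k^*\in[t_m,\,t_m+(C_0+2)h]$. Its supremum and total variation are $\lesssim1/B$. To see this, split it for $k>m$ into three parts.

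* The sum $\sum_{j\le m}\tilde M_{kj}\delta_jy$ has supremum and variation at most $E_m$, by column monotonicity.
* The sequence $\mu\bar y^k$ is monotone and bounded by $\mu|y^m|$.
* The remaining part is $\tilde L_k$ applied to $v[(t-t_m)_+-(t-t_{m'})_+]$. For $j\in\{m,m'\}$, the value $\tilde L_k(t-t_j)_+$ is zero for $k\le j$, and for $k>j$ it equals
$$\int_0^{t_k^*-t_j}\tilde\omega+\tau_{j+1}\tilde c_{k,j+1}.$$
Both terms are monotone in $k$ and are $\lesssim h^{1-\alpha}$, the second by (2.4).

The support of $g'$ meets $\lesssim1$ windows $W_{i'}$. By (5.3) they have length $\lesssim B^{1-\theta}h$ and lie in $[b,b+C_1Bh]$, where $C_1=C_1(\alpha)$. We compare their weights with $q_i$.

* If $d\ge2C_1Bh$, then $q_{i'}\lesssim B^{1-\theta}hd^{\beta-1}\lesssim B^{1-\theta}q_i$.
* If $d<2C_1Bh$, then $q_{i'}\lesssim(B^{1-\theta}h)^\beta$ and $q_i\gtrsim B^{\beta-1}h^\beta$.

In both cases $q_{i'}\lesssim B^{1-\theta\beta}q_i$, so $N_\beta(g')\lesssim B^{-\theta\beta}q_i$. We now fix $B\ge C_0+3$ so large that
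$$N_\beta(g')\le q_i/4. \tag{5.10}$$

The function $Y=\Pi y$ is supported in $[b-h/5,\,b+(B+2)h]$, and
$$|y^k|\lesssim1/\mu,\qquad|Y|\lesssim h^\alpha. \tag{5.11}$$
The first bound follows from (5.6). By (2.1), the second needs in addition that $|\delta_jy|/\rho_j\lesssim h^\alpha$ when $\rho_j\le1$. For $j\le m$ this follows from $c_{jj}z_j\le E_j\le2$ and $c_{jj}\ge\omega(h)J(1)/(2\rho_j)$. On the ramp, $|\delta_jy|/\rho_j=|v|\tau_{j-1}\lesssim h^\alpha$.

**Step 4: the smooth correction.** Let $\psi(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$ be the Mittag-Leffler kernel, whose Laplace transform is $(z^\alpha+\lambda)^{-1}$. It is classical that $\psi\ge0$ and $\int_0^\infty\psi=1/\lambda$.

On $|\arg z|\le3\pi/4$ we have $|z^\alpha+\lambda|\gtrsim|z|^\alpha+\lambda$. Invert the transform along the rays $|\arg z|=3\pi/4$, $|z|\ge1/t$, joined by an arc. For $j\in\{0,1,2\}$ and $0\le l\le3$ this gives
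$$\lambda^{j/2}|\psi^{(l)}(t)|\lesssim t^{\alpha-j\theta-1-l},\qquad\lambda^{j/2}\int_0^t\psi\lesssim t^{\alpha-j\theta}.$$
For $j=2$, the second bound uses $\lambda\int_0^\infty\psi=1$.

The function $Z=\psi*\kappa$ vanishes for $t\le h$. For $t>h$, split the integral $Z^{(l)}(t)=(\psi*\kappa^{(l)})(t)$ at $t/2$. In the half where the argument of $\psi$ exceeds $t/2$, integrate by parts $l$ times. Each resulting term obeys the same bound, so
$$\lambda^{j/2}|Z^{(l)}(t)|\lesssim h^{-\alpha}t^{\alpha-j\theta-1-l}.$$

Let $w=Z*Y$. It solves $\partial_t^\alpha w+\lambda w=\kappa*Y$ and vanishes for $t\le b+4h/5$. By (5.11),
$$\lambda^{j/2}|w^{(l)}(t)|\lesssim_Bh^{\alpha-j\theta-l}D(t)^{\alpha-j\theta-1-l}. \tag{5.12}$$

The truncation errors of $w$ vanish on the windows before $W_i$. For $i'\ge i$ we apply Lemma 6, using (5.3) and (5.12):
$$|\mathcal Rw|_{i'}\lesssim_B\frac1K\int_0^{s_{i'}}\frac{h^\alpha D(t)^{-1-\theta}}{(s_{i'}-t+h)^{1+\alpha}}\,dt\lesssim\frac{D(s_{i'})^{-1-\theta}}K,\qquad|\lambda\mathcal Qw|_{i'}\lesssim_B\frac{D(s_{i'})^{-1-\alpha}}K.$$
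Splitting the next integral at its midpoint and using (5.4), we get
$$N_\beta(\mathcal Rw+\lambda\mathcal Qw)\lesssim_B\frac1K\int_b^SD(t)^{-1-\theta}(S-t)^{\beta-1}dt\lesssim\frac{hd^{\beta-1}}K\lesssim\frac{q_i}K.$$
We now fix $K$ so large that
$$N_\beta(\mathcal Rw+\lambda\mathcal Qw)\le q_i/4. \tag{5.13}$$

**Step 5: conclusion.** Identity (5.5) applies to $y$ for every $k$. It gives
$$L_k(y+w)+\lambda(\bar y^k+\bar w^k)=g_k-g_k'+(\mathcal Rw+\lambda\mathcal Qw)_k .$$
Hence
$$P(g)=\lambda^{r/2}\big(y^n+w(t_n)\big)+P(g')-P(\mathcal Rw+\lambda\mathcal Qw).$$

By (5.11), $\lambda^{r/2}|y^n|\lesssim\mu^{r/2-1}\lesssim h^\beta$, and $y^n=0$ unless $D(t_n)\le B+3$. Together with (5.12) and (5.4), this bounds the first term by $C_\alpha q_i$. By (5.10) and (5.13), the other two terms total at most $\frac12\|P\|q_i$. This proves (5.2), uniformly in $\lambda$.

For general $A$, let $k_0,\dots,k_1$ be the indices $k\le n$ with $t_k^*\in W_i$. The restriction of $g$ to this window is
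$$g_{k_0}\mathbf 1_{[k_0,k_1]}+\sum_{k_0<k\le k_1}(g_k-g_{k-1})\mathbf 1_{[k,k_1]}.$$
The scalar result gives $|P(\mathbf 1_{[k,k_1]})|\lesssim q_i$ for all $\lambda>0$. By the spectral theorem, this window contributes $\lesssim q_i|g|_i$ to $\|e^n\|_r$. Summing over $i$ completes the proof. ∎

### 5.3 Proof of Theorem 2

By linearity, Proposition 7 shows that under (5.1)
$$e^0=0,\quad L_ke+A\bar e^k=g_k+A^{1/2}\hat g_k\quad\Longrightarrow\quad\|e^n\|\lesssim N_\alpha(g)+N_\theta(\hat g). \tag{5.14}$$

Take $p=\theta$ in case (a) and $p=1$ in case (b). Put $\epsilon=\max_{k\le n}(t_k^p-t_{k-1}^p)$ and $T_0=(K\epsilon)^{1/p}$. Replace
$$t_k,\quad u(t),\quad A,\quad f(t)\qquad\text{by}\qquad t_k/T_0,\quad T_0^{-\alpha}u(T_0t),\quad T_0^\alpha A,\quad f(T_0t).$$
This preserves (1.1), (1.2) and the hypotheses of (a), with the same $R$. The new mesh satisfies (5.1).

**(a)** Here $T_0^\alpha=K^2\epsilon^2$, so it suffices to prove that the rescaled error is $\lesssim R$.

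Choose a smooth $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Set $u_1=\zeta(u-u^0)$ and $u_2=(1-\zeta)(u-u^0)$. The sequence $e^k=u^k-u^0-u_2(t_k)$ satisfies the equation in (5.14) with
$$g_k=\partial_t^\alpha u_1(t_k^*)-(\mathcal Ru_2)_k,\qquad\hat g_k=A^{1/2}\big(u_1(t_k^*)-(\mathcal Qu_2)_k\big).$$

We have $\|u_2'''\|\lesssim R(1+t)^{\alpha-3}$ and $\|u_2''\|_1\lesssim R(1+t)^{\theta-2}$. Lemma 6 gives $|A^{1/2}\mathcal Qu_2|_i\lesssim Rs_i^{-\theta}$ and
$$|\mathcal Ru_2|_i\lesssim R\int_0^{s_i}\frac{(1+t)^{-\theta}\,dt}{(s_i-t+\ell(s_i))^{1+\alpha}}\lesssim Rs_i^{-\theta-\alpha(1-\theta)}\le Rs_i^{-\alpha}.$$

The function $A^{1/2}u_1$ is supported in $[0,2]$ and has supremum and variation $\lesssim R$. On the first two windows, $\partial_t^\alpha u_1=\partial_t^\alpha u-\partial_t^\alpha u_2$ also has supremum and variation $\lesssim R$. This follows from the hypothesis on $\partial_t^\alpha u$ and from $(\partial_t^\alpha u_2)'=\omega*u_2''$. On later windows $\partial_t^\alpha u_1=\omega'*u_1$, whose supremum and variation on $W_i$ are $\lesssim Rs_i^{-1-\alpha}$.

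Thus $|g|_i\lesssim Rs_i^{-\alpha}$ and $|\hat g|_i\lesssim Rs_i^{-\theta}$. By (5.14),
$$\|e^n\|\lesssim R\sum_{\beta\in\{\alpha,\theta\}}\int_0^St^{-\beta}(S-t)^{\beta-1}dt=R\sum_{\beta\in\{\alpha,\theta\}}\frac\pi{\sin\pi\beta}.$$
Since $\|u_1(t_n)\|\lesssim R$, part (a) follows.

**(b)** Apply (5.14) to $e^k=u^k-u(t_k)$, with $g=-\mathcal Ru$ and $\hat g=-A^{1/2}\mathcal Qu$. Now $\ell\equiv1$. In the rescaled variables, Lemma 6 with constant $G$ gives
$$\|e^n\|\lesssim S^\alpha\sup\|u'''\|+S^\theta\sup\|u''\|_1 .$$
In the original variables, $T_0=K\tau$ and $S\le1+t_n/(K\tau)\lesssim t_n/\tau$. Undoing the scaling proves (b). ∎
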